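\documentclass[reqno, 12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\ca{\mathfrak a}
\def\cb{\mathfrak b}
\def\cc{\mathfrak c}
\def\ce{\mathfrak e}
\def\cg{\mathfrak g}
\def\ch{\mathfrak h}
\def\ck{\mathfrak k}
\def\cl{\mathfrak l}
\def\cn{\mathfrak n}
\def\cp{\mathfrak p}
\def\cq{\mathfrak q}
\def\cs{\mathfrak s}
\def\cu{\mathfrak u}
\def\cv{\mathfrak v}
\def\cz{\mathfrak z}
\def\ad{\operatorname{ad}}
\def\tr{\operatorname{tr}}
\def\vol{\operatorname{vol}}
\def\pr{\operatorname{pr}}
\def\Exp{\operatorname{Exp}}
\def\mass{\mathbf M}
\def\la{\langle}
\def\ra{\rangle}
\def\qed{\hfill \hbox{\rm q.e.d.}}

\begin{document}

\begin{center}
{\large\bf Area-minimizing orbits in symmetric spaces\\ of noncompact type}
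\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip\bigskip
{\small {\bf Abstract.} We prove that a minimal homogeneous submanifold of a
symmetric space of noncompact type is area-minimizing if it has no focal points,
or if its Cheeger constant is at least $2\kappa$, where $-\kappa^2$ is the least
sectional curvature of the ambient space. This covers all minimal homogeneous
submanifolds in rank one, and all minimal orbits of polar actions in any rank, in
particular all singular orbits of cohomogeneity one actions. In irreducible
spaces of rank $r$ it covers all minimal homogeneous submanifolds of dimension at
least $r+4r^{3/2}$. In every case we show that the submanifold is stable, and
that no competitor has less than $2/\sqrt5$ times its volume.}\\

\thispagestyle{empty}

\section{Introduction}

A submanifold is homogeneous if it is an orbit of a connected Lie group of
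isometries of the ambient space. Such orbits are a principal source of explicit
minimal submanifolds; for instance, a singular orbit of a cohomogeneity one
action is always minimal. Minimality is only a first order condition. One would
like to know whether these orbits solve the Plateau problem, that is, whether
each compact piece has the least volume among all competitors with the same
boundary. Such a submanifold is called area-minimizing.

Minimal orbits abound in spheres, by the work of Hsiang and Lawson \cite{HL},
but Simons \cite{Si} showed that no closed minimal submanifold of a sphere is
stable. In Euclidean and real hyperbolic spaces, Di Scala \cite{DS} and Di Scala
and Olmos \cite{DO} proved that minimal orbits are totally geodesic.

The other symmetric spaces of noncompact type are much richer. Berndt and
Br\"uck \cite{BB} found cohomogeneity one actions in rank one whose singular
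orbits are not totally geodesic, and Berndt and Tamaru \cite{BT} proved that all
such singular orbits come from subgroups of a solvable Iwasawa group. The
classification of cohomogeneity one actions was completed by D\'iaz-Ramos,
Dom\'inguez-V\'azquez and Rodr\'iguez-V\'azquez \cite{DDR} in rank one, and by
Sanmart\'in-L\'opez and Solonenko \cite{SS} in general. Further minimal orbits
were constructed in \cite{DD} and \cite{Ta}. Alekseevsky and Di Scala \cite{AD}
studied minimal orbits in general, and Cidre-D\'iaz and Dom\'inguez-V\'azquez
\cite{CD} recently classified those in $\C H^n$. These papers tell us which
orbits are critical points of the volume. It is classical that the totally
geodesic ones are minima, and in codimension one parallel hypersurfaces can
serve as barriers. We know of no earlier general result that goes beyond these
two situations.

Let $M$ be a symmetric space of noncompact type with least sectional curvature
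$-\kappa^2$, and let $\Sigma\subset M$ be a minimal homogeneous submanifold with
Cheeger constant $h$. Our main result, Theorem \ref{main}, is that {\it $\Sigma$
is area-minimizing if it has no focal points or if $h\geq2\kappa$}. There is no
restriction on the rank, the codimension or the group, and the competitors may
have any topology and any real multiplicities. We deduce that {\it $\Sigma$ is
area-minimizing in each of the following cases:
\begin{itemize}
\item[(1)] $M$ has rank one;
\item[(2)] $\Sigma$ is an orbit of a polar action, for instance a singular orbit
of a cohomogeneity one action;
\item[(3)] $M$ is irreducible of rank $r$ and $\dim\Sigma\geq r+4r^{3/2}$.
\end{itemize}}
\noindent Note that $\dim M\geq r(r+3)/2$ in case (3).

We expect that every minimal homogeneous submanifold of $M$ is area-minimizing,
but we have not been able to prove this. The case left open is that of an orbit
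which has focal points and satisfies $h<2\kappa$. Two of our results hold there
as well: {\it $\Sigma$ is always stable, and no competitor can save as much as
$11$ percent of the volume}.

We use calibrations \cite{HaL} that vanish outside a tube. This idea is due to
Lawlor \cite{Lw}, who introduced it for cones in Euclidean space. The dilations
of a cone are replaced here by an invariant unit vector field on $\Sigma$ with
divergence $-h$. What makes the method work is an inequality that does not
depend on $M$: the absolute values of the principal curvatures of $\Sigma$, in
any normal direction, add up to at most $h$ (Proposition \ref{shape}). Its proof
rests on a normal form for minimal orbits, which is known in special cases
\cite{BT,CD,SS} and which we derive in Section 3. The trace argument used there
is of the moment map type that goes back to Kempf and Ness \cite{KN} and is
familiar from Einstein solvmanifolds \cite{La}.

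\section{Preliminaries}

Let $M=G/K$ be a symmetric space of noncompact type, possibly reducible, where
$G$ is the identity component of the isometry group and $K$ is the stabilizer of
$o\in M$. Let $\cg=\ck+\cp$ be the Cartan decomposition and $\theta$ the Cartan
involution. The metric on $T_oM=\cp$ is the restriction of an invariant form $B$
on $\cg$, which is a positive multiple of the Killing form on each simple ideal.
We put $X^t=-\theta X$ and use the inner product $\la X,Y\ra=B(X,Y^t)$. Then
$\ad X^t$ is the adjoint of $\ad X$, and $[X,X^t]=2[X_\ck,X_\cp]$. Subscripts
denote orthogonal projections, and $\ominus$ orthogonal complements. We write
$\Exp$ for the Lie exponential map.

For a unit vector $\xi\in\cp$, let $D_\xi$ be the nonnegative square root of
$(\ad\xi)^2|_\cp$. The Jacobi operator of $\xi$ is $-D_\xi^2$. Thus
$|D_\xi Y|=|[\xi,Y]|$ and $0\leq D_\xi\leq\kappa$.

Let $H\subset G$ be a connected Lie subgroup and $\Sigma=H\cdot o$. The tangent
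space of $\Sigma$ at $o$ is $T=\ch_\cp$. At $o$, the Killing field of $X\in\cg$
has value $X_\cp$ and covariant derivative $\ad X_\ck$. Hence the shape
operators of $\Sigma$ are given by
\begin{equation}\label{A}
\la A_\xi X_\cp,Y\ra=\la[X_\ck,Y],\xi\ra=\la X_\ck,[\xi,Y]\ra
\qquad(X\in\ch,\ Y\in T,\ \xi\in\cp\ominus T).
\end{equation}
If the $\cp$-components of $X_1,\dots,X_m\in\ch$ form an orthonormal basis of
$T$, it follows that
\begin{equation}\label{minimal}
\Sigma\ \hbox{is minimal}\quad\Longleftrightarrow\quad
\gamma:=\tfrac12\sum_i[X_i,X_i^t]\in T .
\end{equation}

For a subspace $W\subset\cg$ with orthonormal basis $E_1,\dots,E_k$ we define
$\mu(W)=\sum_a[E_a,E_a^t]\in\cp$.

\begin{lem}\label{trace}
Let $Z\in\cg$.
\begin{enumerate}
\item[{\rm(i)}] $\la\mu(W),Z\ra=\sum_a\la[Z,E_a],E_a\ra$ and
$\la\mu(W),[Z,Z^t]\ra=\sum_a\big(|[Z^t,E_a]|^2-|[Z,E_a]|^2\big)$.
\item[{\rm(ii)}] If $Z$ normalizes $W$, then $\la\mu(W),[Z,Z^t]\ra\geq0$, with
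equality if and only if $Z^t$ normalizes $W$.
\item[{\rm(iii)}] If $Z$ normalizes a subalgebra $\cu$ that consists of
nilpotent elements, then $B(X,Z)=0$ for all $X\in\cu$. Consequently
$\la X_\ck,Z_\ck\ra=\la X_\cp,Z_\cp\ra=\frac12\la X,Z\ra$.
\end{enumerate}
\end{lem}

{\it Proof.} Part (i) follows from the invariance of $B$. In (ii), the map
$\pr_W\circ\ad Z^t|_W$ is the adjoint of $\ad Z|_W$ and so has the same
Hilbert--Schmidt norm. The last sum in (i) therefore equals
$\sum_a|[Z^t,E_a]_{\cg\ominus W}|^2$. In (iii), Engel's Theorem shows that the
ideal $\cu$ of $\cu+\R Z$ acts trivially on each composition factor of the
$(\cu+\R Z)$-module $\cg$. Hence $\ad X\ad Z$ is nilpotent, and its trace on
each simple ideal vanishes. \qed

\medskip
Let $\Sigma$ be oriented, properly embedded and of dimension $m\geq1$, and let
$\Omega\subset\Sigma$ be a compact domain with smooth boundary. A {\it
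competitor} for $\Omega$ is a compactly supported real $m$-current $C$ in $M$ of
finite mass $\mass(C)$ with $\partial C=\partial\Omega$ (see \cite{Fe}). Every
compact oriented immersed submanifold with boundary $\partial\Omega$ is a
competitor. We call $\Sigma$ {\it area-minimizing} if
$\mass(C)\geq\vol(\Omega)$ for all $\Omega$ and $C$.

\section{The reduction}

In this section we replace the given group by a subgroup of an Iwasawa group.
Let $H\subset G$ be a connected Lie subgroup, not necessarily closed, such that
$\Sigma=H\cdot o$ is minimal.

Let $\ce=[\ch,\operatorname{rad}\ch]$. This ideal of $\ch$ consists of nilpotent
elements, and $\ch/\ce$ is reductive \cite[Ch.~I, \S5.3 and \S6.4]{Bo}. We put
$\cq=\ch\ominus\ce$ and $\cc=\ch\cap\ck$. By Lemma \ref{trace}(iii) we have
$\cc\subset\cq$, and $T$ is the orthogonal sum of $\ce_\cp$ and $\cq_\cp$. Let
$(E_a)$ be an orthonormal basis of $\ce$, and let $(Z_j)$ be a basis of
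$\cq\ominus\cc$ with orthonormal $\cp$-components. The vectors $\sqrt2E_a$ and
$Z_j$ together form a basis $(X_i)$ of $\ch\ominus\cc$ as in (\ref{minimal}),
and
$$
\gamma=\mu(\ce)+\gamma_0\quad\hbox{with}\quad
\gamma_0=\tfrac12\sum_j[Z_j,Z_j^t].
$$

We first show that
\begin{equation}\label{gamma0}
\gamma_0=0.
\end{equation}
Let $Z\in\ch$. From $[Z,X_i]_\cp=[Z_\ck,(X_i)_\cp]+[Z_\cp,(X_i)_\ck]$ we obtain
$$
\la\gamma,Z_\cp\ra=\sum_i\la[Z,X_i]_\cp,(X_i)_\cp\ra=\tr(\ad Z|_\ch).
$$
For the second equality we used that $\la[Z,Y],Y\ra=0$ for $Y\in\cc$. Since
$\ch/\ce$ is unimodular, this trace equals
$\tr(\ad Z|_\ce)=\la\mu(\ce),Z_\cp\ra$. Thus $\gamma_0$ is perpendicular to $T$.
But $\gamma\in T$, and so
$$
0=\la\gamma,\gamma_0\ra=|\gamma_0|^2+\tfrac12\sum_j\la\mu(\ce),[Z_j,Z_j^t]\ra .
$$
All terms are nonnegative by Lemma \ref{trace}(ii), which proves (\ref{gamma0}).

Let $W\subset\cg$ be a subspace normalized by $\cq$. By (\ref{gamma0}) we have
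$\sum_j\la\mu(W),[Z_j,Z_j^t]\ra=0$. Since $\cc^t=\cc$, Lemma \ref{trace}(ii)
gives:
\begin{equation}\label{invariant}
\hbox{every subspace of $\cg$ normalized by $\cq$ is normalized by $\cq^t$.}
\end{equation}
Applied to $\ce$, this shows that $\cq$ normalizes $\cg\ominus\ce$. Hence $\cq$
is a subalgebra. Let $\cz(\cq)$ be its centre. By (\ref{invariant}), $\cq^t$
normalizes $\cz(\cq)$, and it acts there by the adjoints of zero maps. Therefore
$\cz(\cq)+\cz(\cq)^t$ commutes with $\cq+\cq^t$. Again by (\ref{invariant}) we
have $[\cq^t,\cq]\subset\cq$, and the orthogonal complement of this subspace in
$\cq$ is $\cz(\cq)$. So $\cq_1=[\cq^t,\cq]$ is a $\theta$-invariant ideal of
$\cq$ complementary to the centre. It follows that
$$
\cl=\cq_1+\cz(\cq)_\cp
$$
is a $\theta$-invariant subalgebra that normalizes $\ce$. For $Z\in\cz(\cq)$ we
have $\Exp(Z)\cdot o=\Exp(Z_\cp)\cdot o$, because $[Z_\ck,Z_\cp]=0$. Hence the
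connected groups of $\cl$ and $\cq$ have the same orbit through $o$.

We now choose an Iwasawa decomposition $\cl=(\cl\cap\ck)+\cb+\cn'$, with $\cb$
maximal abelian in $\cl\cap\cp$, and define
$$
\cu=\cn'+\ce,\qquad\cs=\cb+\cu,\qquad\beta=\mu(\cu).
$$
Then $\cs$ is a solvable subalgebra whose connected group $S$ satisfies
$S\cdot o=\Sigma$. By Lie's Theorem the ideal $\cu$ of $\cs$ consists of
nilpotent elements. By Lemma \ref{trace}(iii), $T$ is the orthogonal sum of
$\cb$ and $\cu_\cp$, and $X\mapsto\sqrt2X_\cp$ is an isometry from $\cu$ onto
$\cu_\cp$. The criterion (\ref{minimal}), applied to $S$, therefore says that
$\beta\in T$. As $\la\beta,X_\cp\ra=\tr(\ad X|_\cu)=0$ for $X\in\cu$, we get
$\beta\in\cb$.

Finally, for $0\neq X\in\cu$ we have
$\la[\beta,X],X\ra=\la\beta,[X,X^t]\ra\geq0$. In case of equality $X^t$ would
normalize $\cu$, and Lemma \ref{trace}(iii) would give $|X|^2=B(X,X^t)=0$. So
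$\ad\beta$ is positive definite on $\cu$. We extend $\cb$ to a maximal abelian
subspace $\ca$ of $\cp$, and order the roots so that $\beta$ lies in the closed
positive chamber. Altogether we have shown:

\begin{prop}\label{normalform}
Let $\Sigma$ be a minimal homogeneous submanifold of $M$ through $o$. Then there
are an Iwasawa decomposition $\cg=\ck+\ca+\cn$ and a subalgebra $\cs=\cb+\cu$,
with $\cb\subset\ca$ and $\cu\subset\cn$, such that $\Sigma=S\cdot o$, the
vector $\beta=\mu(\cu)$ lies in $\cb$ and in the closed positive chamber, and
$\ad\beta$ is positive definite on $\cu$.
\end{prop}

Connected subgroups of $AN$ are closed and diffeomorphic to Euclidean spaces. So
$\Sigma$ is properly embedded and diffeomorphic to $\R^m$, and we fix an
orientation. We put
$$
h=|\beta|.
$$
Then $h$ is the maximum of $\tr(\ad Z|_\cs)=\la\beta,Z_\cp\ra$ over all
$Z\in\cs$ with $|Z_\cp|=1$. Peyerimhoff and Samiou \cite{PS} proved that this
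maximum is the Cheeger constant, for any simply connected solvable Lie group
with a left-invariant metric. Thus $h$ is the Cheeger constant of $\Sigma$. If
$h=0$, then $\cu=0$ and $\Sigma$ is flat and totally geodesic.

\section{The geometry of the orbits}

From now on $\Sigma=S\cdot o$ is as in Proposition \ref{normalform}. By
homogeneity it suffices to compute at $o$.

\begin{prop}\label{shape}
Let $\xi$ be a unit normal vector of $\Sigma$ at $o$. Then:
\begin{enumerate}
\item[{\rm(i)}] $A_\xi\cb=0$, and $|A_\xi Y|\leq|D_\xi Y|$ for all $Y\in T$.
\item[{\rm(ii)}] The absolute values of the eigenvalues of $A_\xi$ add up to at
most $h$. In particular, the positive eigenvalues add up to at most $h/2$, and
$\|A_\xi\|\leq h/2$ and $\tr A_\xi^2\leq h^2/2$.
\end{enumerate}
\end{prop}

{\it Proof.} We have $X_\ck=0$ for $X\in\cb$ and $|X_\ck|\leq|X_\cp|$ for
$X\in\cs$. So (i) follows from (\ref{A}).

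For (ii), choose an orthonormal basis $(E_a)$ of $\cu$ such that the
$(E_a)_\cp$ are eigenvectors of $A_\xi$. By (\ref{A}) the eigenvalues are
$\lambda_a=\la[E_a,E_a^t],\xi\ra$. Let $I=\{a\mid\lambda_a>0\}$, let $J$ be the
set of the other indices, and split $\beta=\sum_a[E_a,E_a^t]$ accordingly as
$\beta_I+\beta_J$. Then
$$
\sum_a|\lambda_a|=\la\beta_I-\beta_J,\xi\ra\leq|\beta_I-\beta_J| ,
$$
and it suffices to show that $\la\beta_I,\beta_J\ra\geq0$. Lemma \ref{trace}(i)
gives
$$
\la\beta_I,\beta_J\ra=\sum_{a\in I,\,b\in J}
\big(|[E_b^t,E_a]|^2-|[E_a,E_b]|^2\big).
$$
Put $\Gamma_{ab}^c=\la[E_a,E_b],E_c\ra$. The subspaces $\cu$ and $\cu^t$ are
perpendicular, and
$$
\la[E_b^t,E_a],E_c\ra=\Gamma_{bc}^a,\qquad
\la[E_b^t,E_a],E_c^t\ra=\Gamma_{ac}^b .
$$
We keep the first of these components for $c\in I$ and the second for $c\in J$.
This yields
\begin{align*}
\sum_{a\in I,\,b\in J}|[E_b^t,E_a]|^2
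&\geq\sum_{a,c\in I,\ b\in J}(\Gamma_{bc}^a)^2
+\sum_{a\in I,\ b,c\in J}(\Gamma_{ac}^b)^2\\
&=\sum_{a\in I,\,b\in J}\ \sum_{c\in I\cup J}(\Gamma_{ab}^c)^2
=\sum_{a\in I,\,b\in J}|[E_a,E_b]|^2 ,
\end{align*}
where the last step uses that $\cu$ is a subalgebra. The remaining assertions
follow from $\tr A_\xi=0$. \qed

\begin{thm}\label{stable}
Every minimal homogeneous submanifold $\Sigma$ of a symmetric space of
noncompact type is stable. The second variation of the volume along a compactly
supported normal field $\xi$ is at least $\frac{h^2}4\int_\Sigma|\xi|^2$.
\end{thm}

{\it Proof.} With an orthonormal tangent frame $(Y_i)$, the second variation is
$$
\int_\Sigma\Big(|\nabla^\perp\xi|^2
+\sum_i\big(|[\xi,Y_i]|^2-|A_\xi Y_i|^2\big)\Big).
$$
The sum is nonnegative by Proposition \ref{shape}(i). Now apply the inequalities
of Kato and Cheeger to the first term. \qed

\medskip
We next compute the differential of the normal exponential map $\exp^\perp$ at
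$\rho\xi$, where $\rho>0$ and $|\xi|=1$. We abbreviate $A=A_\xi$ and $D=D_\xi$,
and identify the tangent spaces along the normal geodesic by parallel transport.
Solving the Jacobi equation shows that the differential maps
$(Y,\zeta)\in T\oplus(\cp\ominus T)$ to
$$
\cosh(\rho D)Y+\frac{\sinh(\rho D)}{\rho D}\,(\zeta-\rho AY).
$$
Let $\psi(y)=y\coth y$, an even convex function with $\psi\geq1$ and
$|y|<\psi(y)\leq|y|+1$. We introduce the symmetric operator
$$
\Phi=\pr_T\circ\psi(\rho D)|_T-\rho A
$$
on $T$. The operator $\rho D/\sinh(\rho D)$ sends the above vector to
$\psi(\rho D)Y-\rho AY+\zeta$, whose $T$-component is $\Phi Y$. Hence
$\exp^\perp$ is regular at $\rho\xi$ if and only if $\Phi$ is invertible. In
that case, the foot point map $\pi$ defined by the local inverse of $\exp^\perp$
satisfies
\begin{equation}\label{dpi}
d\pi=\Phi^{-1}\circ\Lambda,\qquad\hbox{where }
\Lambda=\pr_T\circ\frac{\rho D}{\sinh(\rho D)}\hbox{ has norm at most }1 .
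\end{equation}
As $\Phi$ is the identity for $\rho=0$, there are no focal points if and only if
$\Phi$ is positive definite for all $\rho$ and $\xi$. Letting $\rho\to\infty$
and using both $\pm\xi$, we see that $\Sigma$ has no focal points if and only if
\begin{equation}\label{nofocal}
|\la A_\xi Y,Y\ra|\leq\la D_\xi Y,Y\ra\quad
\hbox{for all $Y\in T$ and all unit normal vectors $\xi$.}
\end{equation}

\begin{lem}\label{tube}
\begin{enumerate}
\item[{\rm(i)}] No geodesic of $M$ meets $\Sigma$ perpendicularly at two
distinct points.
\item[{\rm(ii)}] If $\exp^\perp$ is regular at all normal vectors of length less
than $\rho_0$, then it maps the set of these vectors diffeomorphically onto the
open tube of radius $\rho_0$ around $\Sigma$.
\end{enumerate}
\end{lem}

{\it Proof.} (i) This is clear if $h=0$, so let $h>0$. Suppose that
$c(s)=\Exp(s\xi)\cdot o$ is perpendicular to $\Sigma$ at $s=0$ and at
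$s=\ell>0$. Let $b$ be the Busemann function of the ray from $o$ in direction
$\beta$. The group $AN$ fixes the endpoint of this ray. So $\nabla b$ is
$S$-invariant, and hence tangent to $\Sigma$ along $\Sigma$. The convex function
$b\circ c$ thus has critical points at $0$ and $\ell$, and is constant in
between. The Hessian of $b$ at $o$ is $D_{\beta/h}$, and we conclude that
$[\beta,\xi]=0$.

Let $\cp_\beta$ be the centralizer of $\beta$ in $\cp$, and $\cn_\beta$ the sum
of the eigenspaces of $\ad\beta$ with positive eigenvalue. The map
$(X,Y)\mapsto\Exp(X)\Exp(Y)\cdot o$ is a bijection from
$\cn_\beta\times\cp_\beta$ onto $M$ (the generalized Iwasawa decomposition, see
\cite[2.17]{Eb}). Under it, $\Sigma$ corresponds to $\cu\times\cb$ and $c(\ell)$
to $(0,\ell\xi)$. Hence $\xi\in\cb\subset T$, a contradiction.

(ii) We follow Klingenberg's argument for the injectivity radius. Surjectivity
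holds because $\Sigma$ is closed. Let $\rho_1\geq0$ be the supremum of all
$\rho$ such that $\exp^\perp$ is injective on the vectors of length less than
$\rho$, and suppose that $\rho_1<\rho_0$. For each $j$ there are two distinct
normal vectors of length less than $\rho_1+1/j$ with the same image, and we may
assume that one of them is based at $o$. Since $\Sigma$ is properly embedded, a
subsequence of these pairs converges to two vectors of length at most $\rho_1$
with a common image $q$. They are distinct, as $\exp^\perp$ is locally injective
there. In particular $\rho_1>0$.

The two local inverses of $\exp^\perp$ define two length functions near $q$.
Where they are positive, their gradients are the velocities of the normal
geodesics. At no point can both functions be less than $\rho_1$. So both equal
$\rho_1$ at $q$, and their gradients are opposite. The two normal geodesics then
join up to a geodesic that contradicts (i). \qed

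\section{The calibration}

\begin{thm}\label{main}
Let $M$ be a symmetric space of noncompact type with least sectional curvature
$-\kappa^2$, and $\Sigma$ a minimal homogeneous submanifold of $M$ with Cheeger
constant $h$. Let $C$ be a competitor for a compact domain
$\Omega\subset\Sigma$.
\begin{enumerate}
\item[{\rm(i)}] If $\Sigma$ has no focal points, or if $h\geq2\kappa$, then
$\mass(C)\geq\vol(\Omega)$. If in addition $h>0$, equality holds only for
$C=\Omega$.
\item[{\rm(ii)}] Without any hypothesis,
$\mass(C)\geq\frac2{\sqrt5}\vol(\Omega)$.
\end{enumerate}
\end{thm}

{\it Proof.} Let $\omega$ be the volume form of $\Sigma$. If $h=0$, the nearest
point projection onto the totally geodesic submanifold $\Sigma$ does not
increase distances. It pulls $\omega$ back to a closed form of norm at most one,
which gives $\mass(C)\geq\vol(\Omega)$. So we assume $h>0$ and put $e=\beta/h$.

Let $V$ be the $S$-invariant vector field on $\Sigma$ with $V_o=e$. Its flow is
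right multiplication by $\Exp(se)$ on $S$, and thus
$\operatorname{div}V=-\tr(\ad e|_\cs)=-h$. Hence
$$
d\eta=h\,\omega\qquad\hbox{for}\quad\eta=-\iota_V\omega .
$$
We denote by $\rho$ the distance from $\Sigma$, and put $t=h\rho$.

\smallskip
{\sc The cut-off.}
Suppose that $\Phi$ is positive definite for all $\xi$ whenever $t<t_0$. By
Lemma \ref{tube}, the foot point map $\pi$ is then smooth on the tube
$\{t<t_0\}$. Let $f$ be a smooth strictly decreasing function on $[0,t_0]$ with
$f(0)=1$ and $f(t_0)=0$. On the tube, away from $\Sigma$, we have
$$
h^{-1}d\big(f(t)\,\pi^*\eta\big)=f(t)\,\pi^*\omega+f'(t)\,d\rho\wedge\pi^*\eta .
$$
The two summands are perpendicular, because $d\pi(\nabla\rho)=0$. So the norm
$\sigma$ of this form satisfies
\begin{equation}\label{sigma}
\sigma^2=f(t)^2\,|\pi^*\omega|^2+f'(t)^2\,|\pi^*\eta|^2 .
\end{equation}
We put $\sigma=1$ on $\Sigma$ and $\sigma=0$ outside the tube.

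Choose smooth functions $\chi_j$ on $[0,1]$ that equal $0$ near $0$ and $1$ near
$1$, with $0\leq\chi_j'\leq1+1/j$. Then $\chi_j(s)\leq(1+1/j)s$. The forms
$\eta_j=h^{-1}\chi_j(f(t))\,\pi^*\eta$ extend by zero to smooth forms on $M$,
and $|d\eta_j|\leq(1+1/j)\sigma$. By Stokes' Theorem,
$\vol(\Omega)=\int_{\partial\Omega}\eta_j=C(d\eta_j)$. In the limit we obtain
\begin{equation}\label{stokes}
\vol(\Omega)\leq\int\sigma\,d\|C\| ,
\end{equation}
where $\|C\|$ is the mass measure of $C$.

\smallskip
{\sc The norms.}
We work at the point $\exp^\perp(\rho\xi)$, with $\xi$ based at $o$. By
(\ref{dpi}) we have $|\pi^*\omega|\leq1/\det\Phi$ and
$|\pi^*\eta|\leq|\Phi e|/\det\Phi$. Let $v=\Phi e/|\Phi e|$ and
$W=T\ominus\R v$, and write $\la e,v\ra=\cos\varphi$, which is positive. Let
$\Phi_W$ and $A_W$ be the compressions of $\Phi$ and $A$ to $W$. Cramer's rule
gives
$\det\Phi_W=\la\Phi^{-1}v,v\ra\det\Phi=\cos\varphi\,\det\Phi/|\Phi e|$.
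Therefore
\begin{equation}\label{norms}
|\pi^*\omega|\leq\frac1{\det\Phi},\qquad
|\pi^*\eta|\leq\frac{\cos\varphi}{\det\Phi_W}.
\end{equation}
Proposition \ref{shape} gives $Ae=0$ and $\|\rho A\|\leq t/2$. Hence
\begin{equation}\label{traces}
\tr(\rho A_W)=-\rho\la Av,v\ra\leq\tfrac t2\sin^2\varphi,\qquad
\tr(\rho A_W)^2\leq\tr(\rho A)^2\leq\tfrac12t^2 .
\end{equation}

To estimate the determinants we use the following remark. Let $n$ be a positive
decreasing function on $[-t/2,t/2]$ such that
\begin{equation}\label{n}
\la\Phi Y,Y\ra\geq n\big(\rho\la AY,Y\ra\big)\quad
\hbox{for all unit vectors }Y\in T .
\end{equation}
Let $x_1\geq x_2\geq\dots$ be the eigenvalues of $\rho A$. On the span of the
eigenvectors for $x_i,x_{i+1},\dots$ we have $\Phi\geq n(x_i)$. By the minimax
principle, the $i$-th smallest eigenvalue of $\Phi$ is at least $n(x_i)$. So
$\det\Phi\geq\prod_in(x_i)$. The same argument applies to $\Phi_W$ and the
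eigenvalues of $\rho A_W$.

\smallskip
{\sc Proof of (i).}
We take $t_0=3\pi/4$, and claim that (\ref{n}) holds for $t\leq t_0$ with
$$
n(x)=1-x+\tfrac3{10}x^2 .
$$
This function is positive on $\R$ and decreasing for $x\leq5/3$. The partial
fraction expansion of $\coth$ gives $\psi(y)\geq1+y^2/3-y^4/45$. Therefore
\begin{equation}\label{psi}
\psi(y)\geq1+\tfrac3{10}y^2\quad\hbox{for }|y|\leq3\pi/8 .
\end{equation}
Let $Y\in T$ be a unit vector and $x=\rho\la AY,Y\ra$, so that
$|x|\leq t/2\leq3\pi/8$. If $\Sigma$ has no focal points, then Jensen's
inequality, (\ref{nofocal}) and (\ref{psi}) give
$$
\la\psi(\rho D)Y,Y\ra\geq\psi\big(\rho\la DY,Y\ra\big)\geq\psi(x)
\geq1+\tfrac3{10}x^2 .
$$
If $h\geq2\kappa$, then $\rho D\leq3\pi/8$. In this case (\ref{psi}) and
Proposition \ref{shape}(i) give
$$
\la\psi(\rho D)Y,Y\ra\geq1+\tfrac3{10}\rho^2|DY|^2
\geq1+\tfrac3{10}\rho^2|AY|^2\geq1+\tfrac3{10}x^2 .
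$$
This proves the claim. In particular, $\Phi$ is positive definite for
$t\leq t_0$.

The function $\log n(x)+x+\frac29x^2$ vanishes at $0$. Its derivative is
$x(12x^2-13x+4)/(90\,n(x))$, which has the sign of $x$. Hence
$n(x)\geq\exp(-x-\frac29x^2)$ for all $x$. Together with (\ref{traces}) and
$\tr A=0$ this yields
$$
\det\Phi\geq\exp(-t^2/9),\qquad
\det\Phi_W\geq\exp\big(-t^2/9-\tfrac t2\sin^2\varphi\big).
$$

The maximum of $\cos^2\varphi\,\exp(t\sin^2\varphi)$ over $\varphi$ is $1$ for
$t\leq1$, and $\exp(t-1-\log t)$ for $t\geq1$. The function $(t-1-\log t)/t^2$
has derivative $(2\log t-t+1)/t^3$, and so it increases on $[1,2.4]$. Its value
at $2.4$ is less than $0.092<8/81$. As $t_0<2.4$, the maximum is at most
$\exp(8t^2/81)$ for all $t\leq t_0$. From (\ref{norms}) we now get
\begin{equation}\label{bounds}
|\pi^*\omega|\leq\exp(t^2/9),\qquad
|\pi^*\eta|\leq\exp(t^2/9+4t^2/81).
\end{equation}

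We choose $f(t)=\exp(-t^2/9)\cos y$ with $y=2t/3$. For $0<t<t_0$ we have
$$
-f'(t)=\exp(-t^2/9)\,\big(\tfrac23+\tfrac13\,y\cot y\big)\sin y ,
$$
and the inequality $y\cot y\leq1-y^2/3$ shows that
$$
0<\tfrac23+\tfrac13\,y\cot y\leq1-4t^2/81<\exp(-4t^2/81).
$$
Inserting this and (\ref{bounds}) into (\ref{sigma}) gives
$\sigma^2<\cos^2y+\sin^2y=1$. Thus $\sigma<1$ on $M\setminus\Sigma$, and
(\ref{stokes}) implies $\mass(C)\geq\vol(\Omega)$.

In case of equality, $C$ is supported in $\Sigma$. Then $C-\Omega$ is a
compactly supported $m$-cycle of finite mass in $\Sigma\cong\R^m$, and it
vanishes by the Constancy Theorem \cite[4.1.7, 4.1.31]{Fe}.

\smallskip
{\sc Proof of (ii).}
We take $t_0=2$ and put $\tau=t/2<1$. Since $\psi\geq1$, inequality (\ref{n})
holds with $n(x)=1-x$, and $\Phi$ is positive definite. Let $p$ and $-q$ be the
sums of the positive and of the negative eigenvalues of $\rho A$, or of
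$\rho A_W$. In both cases $p\leq\tau$, by Proposition \ref{shape}(ii) and
interlacing. The corresponding determinant is at least $(1-p)(1+q)$.

For $\Phi$ we have $q=p$, and so $\det\Phi\geq1-\tau^2$. For $\Phi_W$ we have
$q\geq p-\tau\sin^2\varphi$ by (\ref{traces}). The function
$(1-p)(1+\max\{0,p-\tau\sin^2\varphi\})$ decreases in $p$. Hence
$$
\frac{\det\Phi_W}{\cos\varphi}\geq
(1-\tau)\Big(\frac1{\cos\varphi}+\tau\cos\varphi\Big)\geq1-\tau^2 .
$$
So both norms in (\ref{norms}) are at most $1/(1-\tau^2)$. We choose
$f(t)=(1-\tau)^2(1+\tau)$, so that $f'(t)=-\frac12(1-\tau)(1+3\tau)$. Using
$(1+3\tau)^2\leq(1+4\tau)(1+\tau)^2$ we obtain
$$
\sigma^2\leq(1-\tau)^2+\frac{(1+3\tau)^2}{4(1+\tau)^2}
\leq(1-\tau)^2+\tfrac14+\tau\leq\tfrac54 .
$$
Now (ii) follows from (\ref{stokes}). \qed

\section{The applications}

It remains to verify the hypotheses of Theorem \ref{main}(i) in the three cases
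listed in the introduction.

\smallskip
\fbox{Rank one}
Let $\Sigma$ be as in Proposition \ref{normalform}, of positive dimension. Then
$\cb=\ca$. Since $\cu$ is normalized by $\ca$, it is the sum of a subspace of
$\cv=\cg_\alpha$ and a subspace of $\cz=\cg_{2\alpha}$. We identify $M$ with
$AN$ and use its Damek--Ricci normalization, in which all sectional curvatures
are at most $-1/4$. Let $Y=sY_0+U+Z$ be a left-invariant vector field, where
$Y_0$ is the positive unit vector in $\ca$, $U\in\cv$ and $Z\in\cz$. By
\cite[\S4.1]{BTV},
$$
\nabla_YY=-J_ZU-\tfrac12sU-sZ+\big(\tfrac12|U|^2+|Z|^2\big)Y_0,\qquad
|J_ZU|=|Z||U| .
$$
If $Y\in\cs$, all terms except the first are tangent to $\Sigma$. For a unit
normal vector $\xi$ we therefore have
$$
|\la A_\xi Y,Y\ra|\leq|Z||U|\leq\tfrac12|Y|^2\leq\la D_\xi Y,Y\ra .
$$
By (\ref{nofocal}), $\Sigma$ has no focal points. We conclude:

\begin{thm}
Every minimal homogeneous submanifold of a real, complex or quaternionic
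hyperbolic space, or of the Cayley hyperbolic plane, is area-minimizing.
\end{thm}

\smallskip
\fbox{Polar actions}
Let $H\subset G$ be a closed connected subgroup acting polarly. This means that
there is a section, that is, a complete connected submanifold that meets all
orbits and is perpendicular to them. We need three standard facts (see
\cite{BCO}). Sections are totally geodesic. Every geodesic perpendicular to an
orbit lies in a section. The stabilizer $H_q$ permutes the sections through $q$
transitively.

Let $\Sigma$ be a minimal orbit. Two points of a section are joined by a
geodesic in that section. So Lemma \ref{tube}(i) shows that every section meets
$\Sigma$ in exactly one point. Let $q$ lie on a geodesic that is perpendicular
to $\Sigma$ at $p$, and let $p'\in\Sigma$ be a point nearest to $q$. There are a
section through $p$ and $q$, and a section through $p'$ and $q$. Some $g\in H_q$
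maps the second onto the first, and then $gp'=p$. It follows that
$d(q,p)=d(q,\Sigma)$. Thus every normal geodesic realizes the distance from
$\Sigma$ for all time, and $\Sigma$ has no focal points.

\begin{thm}
Every minimal orbit of a polar action on a symmetric space of noncompact type is
area-minimizing.
\end{thm}

Cohomogeneity one actions on $M$ are polar, and their singular orbits are
minimal \cite{BB}. Hence:

\begin{cor}
Every singular orbit of a cohomogeneity one action on a symmetric space of
noncompact type is area-minimizing.
\end{cor}

\smallskip
\fbox{Large dimension}
Let $M$ be irreducible of rank $r$, and let $H_0\in\ca$ be the vector on which
every simple root takes the value $1$. Then $\ad H_0\geq1$ on $\cn$, and Lemma
\ref{trace}(i) gives
$$
h\,|H_0|\geq\la\beta,H_0\ra\geq\dim\cu\geq\dim\Sigma-r .
$$
So $h\geq2\kappa$ as soon as $\dim\Sigma\geq r+2\kappa|H_0|$. Here $\kappa$ is
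the length of the longest restricted root, and the number $(\kappa|H_0|)^2$
depends only on the root system. For the types $A_r$, $B_r$, $C_r$, $D_r$ and
$BC_r$ it equals, in this order,
$$
\tfrac{r(r+1)(r+2)}6,\quad\tfrac{r(r+1)(2r+1)}3,\quad\tfrac{r(4r^2-1)}3,\quad
\tfrac{r(r-1)(2r-1)}3,\quad\tfrac{2r(r+1)(2r+1)}3 .
$$
For $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$ it equals $28$, $156$, $156$, $399$ and
$1240$. All these numbers are at most $4r^3$.

\begin{thm}\label{large}
In an irreducible symmetric space of noncompact type and rank $r$, every minimal
homogeneous submanifold of dimension at least $r+4r^{3/2}$ is area-minimizing.
\end{thm}

The condition $h\geq2\kappa$ also holds for many orbits of much smaller
dimension. Let $M=SL(2p,\R)/SO(2p)$, with $B$ the trace form, so that
$\kappa^2=2$. Choose any matrices $O_1,\dots,O_k\in O(p)$ with
$\tr(O_a^tO_b)=0$ for $a\neq b$. Let $\cu$ be spanned by the block matrices
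$\left(\begin{smallmatrix}0&O_a\\0&0\end{smallmatrix}\right)$. Then
$\beta=\mu(\cu)=\frac kp\operatorname{diag}(I_p,-I_p)$ normalizes $\cu$. By
(\ref{minimal}), the subalgebra $\R\beta+\cu$ has a minimal orbit through $o$,
of dimension $k+1$ and with $h^2=2k^2/p$. Theorem \ref{main} shows that this
orbit is area-minimizing whenever $k\geq2\sqrt p$.

\end{document}
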